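\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\gfit#1{{\bf F}^*(#1)}
\def\sol#1{{\rm Sol}(#1)}
\def\aut#1{{\rm Aut}(#1)}
\def\out#1{{\rm Out}(#1)}
\def\FF{\mathbb F}
\def\cS{\mathcal S}
\def\cB{\mathcal B}
\def\cP{\mathcal P}

\begin{document}

\title[Nonvanishing elements]{On the nonvanishing elements of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $x$ of a finite group $G$ is \emph{nonvanishing} if no irreducible character of $G$ takes the value $0$ on it. The Isaacs--Navarro--Wolf conjecture, recently proved by Yan and Zhang and by Rossi, places $x$ in the Fitting subgroup $\fit G$ when $G$ is solvable. We prove that, for \emph{every} finite group $G$, the coset $x\fit G$ lies in the generalized Fitting subgroup of $G/\fit G$. Thus $x$ lies in the second term of the generalized Fitting series, and this is best possible. We also show that $x$ induces an inner automorphism on each nonabelian chief factor, and that $x\in\fit G$ whenever $G$ has no alternating or sporadic nonabelian composition factor.
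\end{abstract}

\maketitle

\section{Introduction}

An element of a finite group $G$ is called \emph{vanishing} if it is a zero of some irreducible character of $G$, and \emph{nonvanishing} otherwise. Many theorems on conjugacy class sizes remain true when their hypotheses are imposed only on vanishing elements, and to prove results of this kind one needs to know where the nonvanishing elements are. For instance, M. Bianchi, R.D. Camina, M.L. Lewis and E. Pacifici describe in \cite{BCLP} the groups with one vanishing class size that are supersolvable or have a normal Sylow $2$-subgroup. As they explain in their Remark~6.2, these assumptions serve only to confine the nonvanishing elements to the Fitting subgroup $\fit G$.

The problem of locating the nonvanishing elements goes back to I.M. Isaacs, G. Navarro and T.R. Wolf (\cite{INW}), who conjectured that they lie in $\fit G$ if $G$ is solvable. For solvable groups, A. Moret\'o and Wolf (\cite{MW}) placed them in the tenth term of the Fitting series, and Y. Yang (\cite{Y}) in the eighth. The conjecture was proved in 2026 by Q. Yan and J. Zhang (\cite{YZ}) and, independently, by D. Rossi (\cite{R}). For arbitrary groups, S. Dolfi, Navarro, Pacifici, L. Sanus and P.H. Tiep (\cite{DNPST}) showed that a nonvanishing element of order coprime to $6$ lies in $\fit G$, and Moret\'o and Tiep (\cite{MT}) bounded the proportion of nonvanishing elements of a nonsolvable group. However, the obvious extension of the conjecture to all groups is false: as observed in \cite{DNPST}, a group $2^{11}{:}M_{24}$ has nonvanishing $2$-elements outside its generalized Fitting subgroup.

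Our main result shows that one further step always suffices, with no assumption on the group or on the order of the element. We write $\gfit G$ for the generalized Fitting subgroup, and define ${\bf F}_2^*(G)$ by ${\bf F}_2^*(G)/\gfit G=\gfit{G/\gfit G}$.

\begin{ThmA}
Let $x$ be a nonvanishing element of a finite group $G$. Then $x\fit G$ lies in $\gfit{G/\fit G}$. In particular, $x\in{\bf F}_2^*(G)$.
\end{ThmA}

The second result identifies the obstruction to $x\in\fit G$. Let $\cS$ be the following set of simple groups:
\[
A_7,\quad A_{11},\quad A_n\ (n\ge 13),\quad M_{22},\quad M_{24},\quad HS,\quad Suz,\quad Ru,\quad Co_1,\quad Co_3,\quad B.
\]

\begin{ThmB}
Let $x$ be a nonvanishing element of a finite group $G$. Then the following conclusions hold.
\begin{enumeratei}
\item On every nonabelian chief factor of $G$, the element $x$ induces an inner automorphism. This automorphism is trivial unless the simple direct factors of the chief factor belong to $\cS$.
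\item If $x$ centralizes every nonabelian chief factor of $G$, then $x\in\fit G$.
\end{enumeratei}
\end{ThmB}

\begin{CorC}
If no composition factor of the finite group $G$ belongs to $\cS$ (for example, if they are all cyclic or of Lie type), then every nonvanishing element of $G$ lies in $\fit G$.
\end{CorC}

Part (b) of Theorem~B is proved in Section~3 by adapting the arguments of \cite{R} and \cite{YZ}, and part (a) is proved in Section~4. Theorem~A occupies Sections~5 and~6. The usual way to show that $x$ is vanishing is to find a character of a normal subgroup that is fixed by no conjugate of $x$. Such a character need not exist in the presence of large alternating groups. We show that in this case the group is close enough to a wreath product for a Young subgroup to be realized as an inertia quotient. Gauss's theorem on sums of three triangular numbers then allows us to choose a Young subgroup with a character of $2$-defect zero.

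The proofs of Theorem~A and Theorem~B(a) depend on the classification of finite simple groups. From now on all groups, other than algebraic groups, are finite.

\section{Preliminary results and notation}

We write $\sol G$ for the solvable radical and $G^{(\infty)}$ for the last term of the derived series. If $G$ acts on a set $\Omega$, then $G^\Omega$ is the induced group and $G_\omega$ is a stabilizer. A group is \emph{quasinilpotent} if it equals its generalized Fitting subgroup; this property passes to normal subgroups, quotients and subdirect products. Also, $\gfit G$ consists of the elements that induce inner automorphisms on all chief factors (see \cite[X.13]{HB}). A central product of quasisimple groups, that is, a perfect quasinilpotent group, will be called \emph{semisimple}.

A nonvanishing element remains nonvanishing in every quotient. We shall use this fact, and the following consequence of Clifford theory (see \cite[Lemma~2.3]{INW}), throughout.

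\begin{lemma}\label{fix}
Let $x$ be nonvanishing in $G$, let $A\unlhd G$ and $\theta\in\irr A$. Then $\theta$ is fixed by a conjugate of $x$. If $x\in A$, then some $G$-conjugate of $\theta$ is nonzero on $x$.
\end{lemma}

Let $C\unlhd M$. We say that $\theta\in\irr M$ has \emph{$p$-defect zero over $C$} if $|M:C|_p$ divides $\theta(1)/\varphi(1)$, where $\varphi$ is an irreducible constituent of $\theta_C$.

\begin{lemma}\label{defect}
Let $Z\le C\le M$, with $Z$ and $C$ normal in $M$.
\begin{enumeratei}
\item Suppose that $M$ and $C$ are normal in $G$, and that $x\in M$ is nonvanishing in $G$. If $M$ has a character of $p$-defect zero over $C$, then $p$ does not divide the order of $xC$.
\item If $\lambda\in\irr Z$ and $\psi\in\irr{M_\lambda\mid\lambda}$ has $p$-defect zero over $C_\lambda$, then $\psi^M$ has $p$-defect zero over $C$.
\end{enumeratei}
\end{lemma}

\begin{proof}
It is well known that a character of $p$-defect zero over $C$ vanishes on $g$ whenever $p$ divides the order of $gC$. (The Clifford correspondence and character triples reduce this to the case of central $C$, where the character belongs to a block with central defect group.) This applies to all $G$-conjugates of the character, so (a) follows from Lemma~\ref{fix}. In (b), let $\eta\in\irr{C_\lambda}$ lie under $\psi$. Then $\psi^M$ and $\eta^C$ are irreducible, the first lies over the second, and the ratio of their degrees is $|M:M_\lambda C|\psi(1)/\eta(1)$.
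\end{proof}

\begin{theorem}\cite[Corollary~2]{GO}\label{GO}
A nonabelian simple group has a character of $p$-defect zero, except in the following cases.
\begin{enumeratei}
\item $p=2$, and the group is $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$, or $A_n$ with neither $n$ nor $n-2$ a triangular number.
\item $p=3$, and the group is $Suz$, $Co_3$, or $A_n$ with $3n+1$ not of the form $a^2+ab+b^2$.
\end{enumeratei}
\end{theorem}

The characters of $p$-defect zero of symmetric groups are labelled by $p$-cores. The sizes of $2$-cores are the triangular numbers, and $n$ is the size of a $3$-core exactly when $3n+1$ has the form $a^2+ab+b^2$ (see \cite{GO}). We allow the size $0$.

\begin{lemma}\label{cores}
Let $p\in\{2,3\}$ and $n>0$. Then $n=n_1+n_2+n_3$, where the $n_i$ are sizes of $p$-cores, $n_1\ne n_2$, and $n_2=0$ if $p=3$. The intersection of the corresponding Young subgroup with $A_n$ has a character of $p$-defect zero.
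\end{lemma}

\begin{proof}
By the theorem of Legendre and Gauss, $8n+3$ is a sum of three squares with no common factor. They are odd and not all equal, which settles $p=2$. By a theorem of Liouville, every positive integer is a sum of two numbers of the form $a^2+ab+b^2$. For $3n+2$ both summands must be $1$ modulo $3$, which settles $p=3$. The last claim holds because the constituents of a character of defect zero on a normal subgroup have defect zero.
\end{proof}

The \emph{natural} module for $A_n$ is the nontrivial composition factor of the permutation module. The next lemma will let us realize Young subgroups as stabilizers.

\begin{lemma}\label{wreath}
Let $n\ge7$, and let $M$ be a permutation group on a disjoint union $X_1\cup\dots\cup X_n$ that permutes the sets $X_i$ as $A_n$. If the stabilizer of $X_1$ induces a solvable group $T$ on $X_1$, then $M$ has a subgroup $A\simeq A_n$, permuting the $X_i$ naturally, in which the stabilizer of $X_i$ acts trivially on $X_i$.
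\end{lemma}

\begin{proof}
We show that, for solvable $T$, a subgroup $M$ of $T\wr A_n$ that maps onto $A_n$ contains a conjugate of the top group. By induction along a chief series of $T$, we may assume that $T$ is an elementary abelian $\ell$-group. Then $M/(M\cap T^n)$ is a complement for $T^n/(M\cap T^n)$. So it suffices to prove that $H^1(A_n,X)=0$ for every quotient $X$ of $P\otimes T$, where $P=\FF_\ell^n$ is the permutation module.

Let $\overline P$ be $P$ modulo the constants; it has no nonzero fixed vector. Since $H^1(A_n,P)=H^1(A_{n-1},\FF_\ell)=0$, the group $H^1(A_n,\overline P)$ embeds in the kernel of the restriction $H^2(A_n,\FF_\ell)\to H^2(A_{n-1},\FF_\ell)$. This kernel is zero if $\ell\nmid n$. If $\ell\mid n$, then $H^2(A_n,\FF_\ell)=0$ unless $\ell=2$, and the double cover of $A_n$ does not split over $A_{n-1}$. Hence $H^1(A_n,\overline P)=0$.

As $A_n$ is perfect, we may factor out trivial submodules of $X$. So let $X=(\overline P\otimes T)/Y$. The natural module $D=[\overline P,A_n]$ is absolutely irreducible, whence $Y\cap(D\otimes T)=D\otimes T_1$ with $T_1\le T$. The image of $Y$ in $\overline P\otimes(T/T_1)$ consists of fixed vectors, so $Y\le\overline P\otimes T_1$. Factoring out the trivial module $(\overline P\otimes T_1)/Y$ leaves a direct sum of copies of $\overline P$.
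\end{proof}

\begin{theorem}\cite{D,S}\label{colour}
Let $G$ be a primitive permutation group on $\Delta$ that does not contain ${\rm Alt}(\Delta)$.
\begin{enumeratei}
\item Some colouring of $\Delta$ with at most four colours has trivial stabilizer in $G$.
\item If no subset of $\Delta$ has trivial stabilizer and $G$ has a composition factor in $\cS$, then $G$ is $2^4{:}A_7$ of degree $16$, $M_{22}$ or $M_{22}.2$ of degree $22$, or $M_{24}$ of degree $24$.
\end{enumeratei}
\end{theorem}

Part (b) is read off from Seress's list of the $43$ such groups with no regular orbit on subsets.

We apply this theorem in the following setting. Let $G$ be transitive on $\Omega$, and let $N\unlhd G$ act nontrivially. Choose a $G$-invariant partition $\cB$ of $\Omega$, as coarse as possible subject to $N^\cB\ne1$; we call its members \emph{blocks}. Next, group the blocks into a $G$-invariant partition of $\cB$ whose parts are minimal of size larger than $1$; we call these parts \emph{cells}. For each cell $\Delta$, the group $N$ stabilizes $\Delta$, and $N^\Delta$ is a nontrivial normal subgroup of the primitive group $(G_\Delta)^\Delta$. If $N^\Delta$ is a nonabelian simple group $S$, then the subdirect product $N^\cB$ is a direct product $S_1\times\dots\times S_t$ of copies of $S$. These are permuted transitively by $G$, and exactly one of them acts nontrivially on each cell.

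Finally, we record some data on small representations, taken from \cite[\S5.3]{KL}, \cite{HM} and \cite{MA}. Set $\cS^+=\cS\cup\{A_6,A_{10},A_{12},{\rm PSL}_3(4),M_{23}\}$. A \emph{module for} a simple group $S$ means a nontrivial irreducible module, over a finite field, for a quasisimple group with central quotient $S$.

\begin{lemma}\label{data}
\begin{enumeratei}
\item For $n\ge10$, a module for $A_n$ has dimension at least $n-2$, and at least $n-1$ if $n$ is odd and the characteristic is $2$. Within $\cS^+$, dimension $2$ occurs only for $A_6$ over fields containing $\FF_9$. For $A_7$, dimension $3$ occurs only over fields containing $\FF_{25}$.
\item If $S\in\cS$ has a module of dimension $\delta$ over a prime field, then $\delta\ge4$ and $|S|\le\max(8,\delta)^\delta$.
\item The $\FF_2$-modules of dimension at most $14$ for groups in $\cS$ are: those of dimension $4$, $6$ (natural), $12$ and $14$ for $A_7$; the natural modules for $A_{11},A_{13},A_{14},A_{15},A_{16}$; those of dimension $10$ and $12$ for $M_{22}$; and those of dimension $11$ for $M_{24}$. Only the $12$-dimensional modules for $A_7$ and $M_{22}$ need a proper cover. These have endomorphism field $\FF_4$, and the others are absolutely irreducible. The modules of dimension $10$ and $11$ for the Mathieu groups are not self-dual.
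\item The only $\FF_3$-module of dimension at most $6$ for a group in $\cS$ is the natural module for $A_7$, which is not symplectic. No group in $\cS$ has an $\FF_5$-module of dimension at most $4$.
\end{enumeratei}
\end{lemma}

\section{When the element lies in the solvable radical}

If $H$ acts irreducibly on $U$, we can write $U=\bigoplus_{\omega\in\Omega}W_\omega$, where $H$ permutes the summands transitively and $H_\omega$ is primitive on $W_\omega$. We call this a \emph{primitive decomposition}. Recall that an abelian normal subgroup of a primitive linear group is cyclic and acts fixed-point freely.

For solvable $H$, the next proposition is the main step of \cite{YZ} and \cite{R}. The reduction to primitive summands and the invariant sign character occur in both papers, and the use of a minimal cover occurs in \cite{R}. The proof below avoids their appeal to Wolf's classification in \cite{W}, which requires solvability.

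\begin{proposition}\label{nilp}
Let $H$ act faithfully and irreducibly on a finite vector space $U$. Suppose that $h\in\fit H$ is nonvanishing in $H$, and that every vector is fixed by a conjugate of $h$. Then $h=1$.
\end{proposition}

\begin{proof}
Let $N$ be the normal closure of $h$, and take a primitive decomposition. If $N^\Omega\neq1$, then the nilpotent group $N^\Delta$ is regular on each cell $\Delta$. Choose a vector that is nonzero in exactly one block of each cell. A conjugate of $h$ fixing it acts trivially on $\cB$, a contradiction. So $N$ stabilizes each summand.

Let $W$ be a summand and $P$ a Sylow $p$-subgroup of $N^W$. Every characteristic abelian subgroup of $P$ is cyclic, so P. Hall's theorem \cite[III.13.10]{H} applies. For odd $p$, the elements of order $p$ generate a cyclic group or an extraspecial group of exponent $p$ and order $p^{1+2m}$. In the second case $|W|\ge(p+1)^{p^m}$, and each of the $p+p^2+\dots+p^{2m}<(p+1)^{2m}$ noncentral subgroups of order $p$ fixes $|W|^{1/p}$ vectors. Since $p^m-p^{m-1}\ge2m$, in both cases $P$ has a regular orbit on $W$. Hence $\oh pN$ has a regular orbit on $U$ for each odd $p$, and $h$ is a $2$-element.

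Assume $h\ne1$, so that the characteristic is odd. The group $\Phi(N^W)$ is cyclic and acts fixed-point freely. Thus the stabilizer in $N^W$ of a nonzero vector is elementary abelian. Let $U^*$ be the set of vectors with all components nonzero. As $h$ fixes one of them, $h$ is an involution.

Take a minimal set $X$ of conjugates of $h$ whose fixed spaces cover $U^*$. Choose $a\in X$, a vector $v\in U^*$ fixed by no other member of $X$, and a summand $W$ on which $a$ is nontrivial. Let $X_0$ consist of the members of $X$ that fix all components of $v$ outside $W$. They are all nontrivial on $W$, by the choice of $v$. Varying the $W$-component of $v$, we see that their fixed spaces cover $W$. An abelian $2$-subgroup of ${\rm GL}(W)$ has a regular orbit, so two elements $b,c\in X_0$ fail to commute on $W$. They commute on every other summand, where they fix a common nonzero vector.

The involution $z$ of $\langle[b,c]\rangle$ therefore acts as $-1$ on $W$ and trivially on the other summands, and $b$ is conjugate to $bz$ in the dihedral group $\langle b,c\rangle$. The conjugates of $z$ generate the normal subgroup $\{\pm1\}^\Omega$, on which the product of the coordinates is an $H$-invariant character. If $\chi\in\irr H$ lies over it, then $\chi(b)=\chi(bz)=-\chi(b)$, a contradiction.
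\end{proof}

\begin{theorem}\label{radical}
Let $x$ be nonvanishing in $G$. If $x\in\sol G$, then $x\in\fit G$. Moreover, if the normal closure of $x$ induces a solvable group on an abelian chief factor $V$, then $x$ centralizes $V$.
\end{theorem}

\begin{proof}
We use induction on $|G|$. For the second claim, the image of $x$ in the smaller group $H=G/\cent GV$ lies in $\fit H$ by induction. It is trivial by Lemma~\ref{fix} and Proposition~\ref{nilp}, applied to $\irr V$. If $x\in\sol G$, it follows that $x$ centralizes every chief factor, so $x\in\fit G$.
\end{proof}

\section{Theorem B}

We need two facts on simple groups. Automorphisms of simple groups are analysed for similar purposes in \cite{DNPST} and \cite{MT}; we include proofs in order to have the exact statements required here.

\begin{lemma}\label{outer}
Let $S$ be a nonabelian simple group.
\begin{enumeratei}
\item There are three irreducible characters of $S$, of distinct degrees, that extend to their inertia groups in $\aut S$.
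\item If $S\le A\le\aut S$ and $1\ne aS\in\fit{A/S}$, then some $\theta\in\irr S$ has no $A$-conjugate fixed by $a$.
\end{enumeratei}
\end{lemma}

\begin{proof}
The group $S$ has at least four character degrees by \cite[Theorem~12.15]{I}, so (a) is clear if $\out S$ is cyclic. Otherwise $S$ is of Lie type, and its unipotent characters extend to their inertia groups by \cite[Theorem~2.4]{M}. They provide three degrees unless $S={\rm PSL}_2(q)$, with $q$ odd. In that case we add a character of degree $(q\pm1)/2$ that is not ${\rm PGL}_2(q)$-invariant; its inertia group is cyclic modulo $S$.

For (b), we may assume that $aS$ has prime order. By \cite[Theorem~C]{FS}, $a$ moves a conjugacy class of $S$, hence also an irreducible character. This suffices if $S\langle a\rangle\unlhd A$. So we may assume that $\out S$ is nonabelian. Then $S={\bf G}^F/Z$, where ${\bf G}$ is simply connected of type $A_l$ ($l\ge2$), $D_l$ or $E_6$, the twist has order at most $2$, and $Z=\zent{{\bf G}^F}$. Let $\widetilde S$ be the group of inner-diagonal automorphisms.

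By Steinberg's parametrization (see \cite[\S3.7]{C}), the values $(t_1,\dots,t_l)$ of the fundamental characters determine the semisimple classes of ${\bf G}^F$. The tuples that occur are those with $t_{\rho(i)}=t_i^q$, where $\rho$ is the twisting symmetry of the diagram. An element $z\in Z$ multiplies $t_i$ by the value $\omega_i(z)$ of the $i$th fundamental weight. The group $\widetilde S$ fixes each tuple, graph automorphisms permute the coordinates, and field automorphisms act on each coordinate.

Suppose $a\in\widetilde S$. As $S\langle a\rangle$ is not normal in $A$, the group $\widetilde S/S$ is noncyclic of order $4$, and ${\bf G}^F$ is dual to $\widetilde S$. The class $(0,\dots,0)$ is $Z$-stable. So the corresponding semisimple character of $\widetilde S$ is stable under multiplication by $\irr{\widetilde S/S}$. Its restriction to $S$ is multiplicity-free by \cite{L}, and therefore has four constituents, permuted regularly by $\widetilde S/S$. Any of them will do.

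Now let $a\notin\widetilde S$. If $a$ involves a triality, we use three unipotent characters of $D_4(q)$ that form an $\aut S$-orbit, are fixed by diagonal and field automorphisms, and are permuted cyclically by triality (see \cite[Theorem~2.5]{M}). Otherwise $A$ normalizes $\widetilde S\langle a\rangle$; in type $D_4$ this uses $aS\in\fit{A/S}$. It is then enough to find an $\widetilde S$-orbit on $\irr S$ moved by $a$. By Brauer's permutation lemma it is enough to find an $\widetilde S$-class of $S$ moved by $a$, and so a tuple whose $Z$-orbit is moved by $a$.

If $S$ is untwisted and $a$ involves a graph automorphism, take a tuple with a single nonzero coordinate, at a node that is moved. In the remaining cases we may assume that $a$ acts as $t\mapsto t^{q_0}$, where $q_0$ is the order of a proper subfield of $k$; here $k=\FF_q$ if $S$ is untwisted, and $k=\FF_{q^2}$ otherwise. Choose a node $j$, moved by $\rho$ if $\rho\ne1$. Let $t_j$ generate $k^\times$, and put $t_i=1$ outside the $\rho$-orbit of $j$. If $a$ acts on this tuple as $z\in Z$ does, then $\omega_i(z)=1$ for all these $i$. For a suitable $j$ this forces $z=1$, except that we only get $z^2=1$ in type ${}^2D_l$ ($l\ge3$) and $z^3=1$ in type ${}^2A_2$ (where $q\ge3$). But $\omega_j(z)=t_j^{q_0-1}$ is nontrivial, and has order at least $q+1$ in the twisted case. This is a contradiction.
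\end{proof}

\begin{lemma}\label{coord}
Suppose that a nonvanishing element of $G$ induces the inner automorphism $(s_1,\dots,s_t)$ on a nonabelian chief factor $S^t$, and that the prime $p$ divides the order of $s_i$. Then $S\in\cS$, and $S$ has no character of $p$-defect zero, so $p\le3$. If $S=A_n$ and there is a $p$-core of size $n-pw$, then the $p$-part of $s_i$ moves at most $pw$ points.
\end{lemma}

\begin{proof}
Factor out the centralizer of the chief factor, and apply Lemma~\ref{fix} to $\theta\times\dots\times\theta$. We see that each $\theta\in\irr S$ has an $\aut S$-conjugate that is nonzero on $s_i$. So no $\theta$ has $p$-defect zero. The last claim follows on taking $\theta$ under a block of weight $w$ of the symmetric group, whose defect groups move $pw$ points.

By Theorem~\ref{GO}, it remains to exclude $A_9$, $M_{12}$ and $J_2$, where $s_i$ is a $2$-element. In $A_9$ it moves at most six points, so it has cycle type $(2,2)$ or $(4,2)$. These types are zeros of $\chi^{(5,2,2)}$ and $\chi^{(7,1,1)}$ respectively. By \cite{AT}, each nontrivial $2$-element of $M_{12}$ is a zero of the unique character of degree $120$ or of that of degree $144$. The same holds in $J_2$ with the degrees $36$ and $160$.
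\end{proof}

The socle of $G/\sol G$ has trivial centralizer. So Theorem~B(a) implies that, if $N$ is the normal closure of a nonvanishing element, then
\begin{equation}\label{socle}
N/\sol N\ \text{ is a direct product of groups in }\cS.
\end{equation}

\begin{proof}[Proof of Theorem~B]
The centralizers of the nonabelian chief factors intersect in $\sol G$, so (b) is contained in Theorem~\ref{radical}. By Lemma~\ref{coord}, only the first assertion of (a) remains, and we prove it by induction on $|G|$. We may assume that the chief factor is a normal subgroup $V$ with $\cent GV=1$. Let $\Omega$ index its simple factors, each isomorphic to $T$, say, and let $N$ be the product of $V$ and the normal closure of $x$.

Suppose that $N^\Omega\ne1$, and form blocks and cells. For a block $b$, let $V_b$ be the product of the factors in $b$. A character in $\irr V$ colours $b$ by the multiset of the degrees of its components in $b$, and at least $\max(4,|b|+1)$ colours are available. If a cell $\Delta$ had such a colouring with trivial stabilizer in $N^\Delta$, then all cells would, and Lemma~\ref{fix} would make $x$ trivial on $\cB$. Hence, by Theorem~\ref{colour}(a), we have $n=|\Delta|\ge5$, $|b|\le n-2$ and $N^\Delta\ge{\rm Alt}(\Delta)$. By induction, \eqref{socle} holds in $G^\cB$. So $n\ge7$ and $N^\cB=S_1\times\dots\times S_t$, with $S_j\simeq A_n$. Let $p$ be a prime dividing the order of $x$ on $\cB$; then $p\le3$ by Lemma~\ref{coord}.

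For each $j$, choose a cell $\Delta_j$ on which $S_j$ acts, and a subgroup $M_j$ of $N/V$ that is minimal subject to mapping onto $S_j$. The kernel of $M_j\to S_j$ lies in $\Phi(M_j)$, so it is nilpotent and $M_j$ is perfect. The stabilizer of a block $b$ acts on $\irr{V_b}$ through $\out T\wr{\rm Sym}(b)$, which has no section $A_{n-1}$. Therefore $(M_j)_b$ induces a solvable group on $\irr{V_b}$. In particular, $M_j$ acts trivially on $\irr{V_b}$ for $b\in\Delta_i$, $i\ne j$. By Lemma~\ref{wreath} and the minimality of $M_j$, the group $(M_j)_b$ acts trivially on $\irr{V_b}$ also for $b\in\Delta_j$.

Let $\theta_1,\theta_2,\theta_3\in\irr T$ be as in Lemma~\ref{outer}(a). Starting from $\theta_i\times\dots\times\theta_i$ on one block of $\Delta_j$, we obtain an $M_j$-orbit with exactly one member $\theta_{i,b}\in\irr{V_b}$ for each $b\in\Delta_j$. Divide $\Delta_j$ into parts of the sizes $n_1,n_2,n_3$ given by Lemma~\ref{cores}, and let $Y_j\le S_j$ be the stabilizer of the three parts. Define $\theta\in\irr V$ to be $\theta_{i,b}$ on the blocks $b$ in the $i$th part of $\Delta_j$, for all $i$ and $j$, and trivial on all other blocks.

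The image of $N_\theta$ in $N^\cB$ is exactly $Y=\prod Y_j$. Indeed, it lies in $Y$ because the degrees $\theta_i(1)$ are distinct, and it contains $Y_j$ because of the action of $M_j$. The inertia group of $\theta$ in $\aut V$ is a direct product of wreath products of the inertia groups of the $\theta_i$ with symmetric groups. So $\theta$ extends to it, and hence to $N_\theta$. Multiplying an extension by a character of $p$-defect zero of $Y$, we get a character of $N_\theta$ of $p$-defect zero over the kernel of its action on $\cB$. By Lemma~\ref{defect}, this contradicts the choice of $p$.

Thus $N$ normalizes every simple factor. So $N/V$ is solvable, and $xV\in\fit{G/V}$ by Theorem~\ref{radical}. Suppose that $x$ induces an outer automorphism on a factor $T$, and let $A$ be the group induced on $T$ by its normalizer. Take $\theta\in\irr T$ as in Lemma~\ref{outer}(b), and form a character of $V$ all of whose components are $G$-conjugates of $\theta$. None of its $G$-conjugates is fixed by $x$, against Lemma~\ref{fix}.
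\end{proof}

\section{Small modules and primitive linear groups}

Theorem~A will be proved by counting arguments. The first lemma removes some modules that are too small for them.

\begin{lemma}\label{small}
Let $K\unlhd G$, where $K/\sol K=S_1\times\dots\times S_t$ is a chief factor. Suppose that $\sol K$ has a quotient $D$, by a normal subgroup of $K$, which is an irreducible $\FF_2K$-module on which $K$ acts as $S_1$. Assume that $D$ is the natural module for $A_n$ with $n\in\{7,11,13\}$, or a $4$-dimensional module for $A_7$. Then every nonvanishing element $x$ of $G$ centralizes $K/\sol K$.
\end{lemma}

\begin{proof}
Passing to a quotient of $G$, we may assume that $V=\sol K$ is a direct sum of $G$-conjugates of $D$. Put $C=\cent G{K/V}$ and $M=KC$. By Theorem~B and Lemma~\ref{coord}, $x\in M$ and $xC$ is a $\{2,3\}$-element.

For each $i$, choose an irreducible submodule $D_i$ of $\irr V$ on which $S_i$ acts nontrivially. Choose $\lambda_i\in D_i$ with stabilizer $X_i\le S_i$ isomorphic to $A_{n-1}$ or ${\rm PSL}_3(2)$, according to the case, and set $\lambda=\prod\lambda_i$. If $kc$ fixes $\lambda$, with $k\in K$ and $c\in C$, then it fixes each $\lambda_i$. So $c$ stabilizes $D_i$, and acts trivially on it by Schur's lemma. Hence $M_\lambda/V=\prod X_i\times C_\lambda/V$. The $X_i$ are perfect, so $M_\lambda/\ker\lambda$ is a central product of $C_\lambda/\ker\lambda$ and of central extensions $\widehat X_i$ of the $X_i$ by $V/\ker\lambda$. By Lemma~\ref{defect}, it suffices to find, for $p=2$ and $p=3$, a character in $\irr{\widehat X_i\mid\lambda}$ of degree divisible by $|X_i|_p$.

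For ${\rm PSL}_3(2)$ there are such characters, of degrees $8$ and $6$, whether or not the extension splits. The groups $A_6$, $A_{10}$ and $A_{12}$ have characters of defect zero, so for them it is enough to show that $\widehat X_i$ splits. This holds if $s=(1\,2)(3\,4)\in X_i$ lifts to an involution.

Let $\hat s\in K$ be a preimage of $s$. On the group of $s$-invariant characters of $V$, the homomorphism $\mu\mapsto\mu(\hat s^2)$ does not depend on the preimage. So it is invariant under $\cent{K/V}s$, and hence trivial on $D_j=[D_j,S_j]$ for $j\ne i$. Identify $D_i$ with the even-weight vectors of $\FF_2^n$, so that $\lambda_i=(e_1+\dots+e_4)+(e_5+\dots+e_{n-1})$. The first summand is the commutator of $e_1+e_2$ with $(1\,3)(2\,4)$, and the second lies in $[\cent{D_i}s,{\rm Alt}\{5,\dots,n\}]$. Thus $\lambda(\hat s^2)=1$, as required.
\end{proof}

For the rest of this section, $\Gamma$ is a primitive irreducible linear group on a space $W$ over a prime field $\FF_r$. Let $D\ne1$ be a perfect normal subgroup of $\Gamma$ such that $D/\fit D$ is semisimple, with nonabelian composition factors in $\cS^+$. An abelian normal subgroup of $\Gamma$ contained in $D$ is cyclic, hence central in $D$. So there are two cases.
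\begin{enumerate}[\upshape (I)]
\item $D$ is semisimple. We put $Q=D$.
\item $\oh qD$ is nonabelian for some prime $q$. We put $Q=\oh qD$ and $Z=\zent Q$.
\end{enumerate}
As $W$ is homogeneous for $Q$, the algebra spanned by $Q$ is a matrix algebra $M_d(F)$; set $f=[F:\FF_r]$. The group $\Gamma$ acts, through $\Gamma/\cent\Gamma Q$, on the set $\cP$ of maximal right ideals of this algebra, which we identify with the projective space of $F^d$. Each member of $\cP$ is the annihilator of a vector of $W$, and an element that fixes a vector also fixes its annihilator.

\begin{lemma}\label{prim}
Let $R\le\Gamma$ satisfy $[R,D]\le\fit D$. In case {\rm(I)}, $R$ acts trivially on $\cP$. In case {\rm(II)}, the following conclusions hold.
\begin{enumeratei}
\item $Q/Z$ is a symplectic $\FF_q$-space of dimension $2m\ge4$, and a completely reducible $D/\fit D$-module with no trivial constituent. Also, $d=q^m$ and $|Z|$ divides $|F|-1$.
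\item $|R:\cent RQ|\le fq^{2m}\kappa$, where $\kappa$ is the order of the centralizer of $D$ in ${\rm Sp}(Q/Z)$. We have $\kappa\le q^{m^2/2}$, and $\kappa\le2^{m^2/4}$ if $q=2$.
\item If $p\le3$, a $p$-element of $\Gamma$ that does not centralize $Q$ fixes a proportion at most $2|F|^{-d(q-1)/(2q)}$ of $\cP$.
\end{enumeratei}
\end{lemma}

\begin{proof}
In case (I), $R$ centralizes $D/\zent D$, and hence $D$. Assume (II). The characteristic abelian subgroups of $Q$ are cyclic and central. As usual, this forces $Q$ to have class $2$ with $Q/Z$ elementary abelian, so commutation is a symplectic form, $d=q^m$ and $F=\FF_r[Z]$. The radical of a $\Gamma$-submodule of $Q/Z$ has abelian preimage, and so is zero. This gives complete reducibility. The perfect group $D$ centralizes the preimage of $\cent{Q/Z}D$, which is therefore $Z$. Finally $m\ge2$ by Lemma~\ref{data}(a), and (a) follows.

The group $R$ acts on $Z$ by automorphisms of $F$, and the automorphisms of $Q$ that are trivial on $Z$ and $Q/Z$ are inner. This gives the first bound in (b). Suppose that the constituents of $Q/Z$ have multiplicities $a_i$, and dimensions $e_i$ over endomorphism fields of degrees $f_i$. Then $2m=\sum a_if_ie_i$ and
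\[
\log_q\kappa\le\sum f_ia_i^2\le 4m^2/\min(f_ie_i^2).
\]
By Lemma~\ref{data}(a), the minimum is at least $8$. It is at least $16$ if $q=2$, as ${\rm PSL}_3(2)\notin\cS^+$.

In (c), we may assume that the element induces an automorphism of order $p$ on $Q$. This is realized by a semilinear map $a$ of $F^d$. If $a$ is not linear, its fixed points lie in a subgeometry over a proper subfield, and their proportion is at most $2|F|^{-(d-1)/2}$. Let $a$ be linear. Noncentral elements of $Q$ have eigenspaces of dimension at most $d/q$. Either $a$ is a scalar multiple of such an element, or some commutator $[a,g]$ with $g\in Q$ is such an element. In both cases, the eigenspaces of $a$ have codimension at least $d(q-1)/(2q)$. There are at most three eigenspaces, and at most one has codimension less than $d/2$. The bound follows.
\end{proof}

We shall use two further estimates in case (II). First, for $c\ge1$,
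\begin{equation}\label{field}
|F|^c/f\ge3^c\ \text{ if }q=2,\qquad |F|^c/f\ge2(q+1)^{c-1}\ \text{ if $q$ is odd}.
\end{equation}
Second, suppose that $k$ components of $D/\fit D$ with central quotient $S$ act nontrivially on $Q/Z$. If $\delta$ is the least dimension of an $\FF_q$-module for $S$, then
\begin{equation}\label{dim}
k\delta\le2m.
\end{equation}
Indeed, a constituent on which $i\ge1$ of them act is a tensor product over its endomorphism field, and has dimension at least $2^{i-1}\delta\ge i\delta$.

\section{Theorem A}

Let $(G,x)$ be a counterexample to Theorem~A with $|G|$ minimal. The theorem says that the quasinilpotent residual of the normal closure of $x$ is nilpotent. So $G$ has a unique minimal normal subgroup $V$, which is abelian by Theorem~B. Also $\Phi(G)=1$, because $\fit{G/\Phi(G)}=\fit G/\Phi(G)$. Hence $G=V\rtimes H$, where $H$ is faithful and irreducible on $U=\irr V$. We fix a primitive decomposition $U=\bigoplus_{\omega\in\Omega}W_\omega$.

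Let $h$ be the image of $x$ in $H$, and $N$ its normal closure. Every vector of $U$ is fixed by a conjugate of $h$. The group $N$ satisfies \eqref{socle}, and $N/\fit N$ is quasinilpotent by minimality.

To each $H$-orbit $S_1,\dots,S_t$ of simple factors of $N/\sol N$, all isomorphic to $S$, we attach the following notation. Take the preimage in $N$ of the component of $N/\fit N$ that covers $S_j$, and let $L_j\unlhd N$ be the last term of its derived series. Put
\[
K=L_1\cdots L_t\unlhd H,\qquad N_0=\cent N{K/\sol K}.
\]
Then $K/\fit K$ is semisimple, $N=KN_0$, $N/N_0=S_1\times\dots\times S_t$, and $[N_0,K]\le\fit K$. As $h\notin N_0$, we may choose a prime $p$ and a $p$-element $y\in\langle h\rangle$ such that $yN_0$ has order $p$. Lemma~\ref{coord} applies to $p$ and to the coordinates of $yN_0$.

\begin{proposition}\label{imprim}
The group $N$ acts trivially on $\Omega$.
\end{proposition}

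\begin{proof}
Suppose not. Form blocks and cells, and write $W_b$ and $W_\Delta$ for the corresponding sums of the $W_\omega$. No subset of a cell $\Delta$ has trivial stabilizer in $N^\Delta$; otherwise a vector with such a support in every cell would be fixed by no conjugate of $h$. If $N^\Delta$ were solvable, it would be nilpotent by Theorem~\ref{radical} applied to $H^\cB$, and hence regular, which is now excluded. So $N^\Delta$ has a composition factor in $\cS$. Lemma~\ref{small} rules out $2^4{:}A_7$. By Theorem~\ref{colour}(b) and \eqref{socle}, $S=N^\Delta$ is $A_n$, $M_{22}$ or $M_{24}$ in its natural action, of degree $n$, and $S\in\cS$.

We use the notation above for the simple factors of $N^\cB$, so that $N_0$ is the kernel of $N$ on $\cB$. The point stabilizer $S^\circ$ of $S$ is $A_{n-1}$, ${\rm PSL}_3(4)$ or $M_{23}$. It is a simple group of minimal permutation degree $n-1$.

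\smallskip
\emph{Step 1. For a block $b$, the group $K_b$ induces a solvable group on $W_b$.}

Suppose that this fails for one block, and so for all. Let $c$ be the largest number of $p$-cycles that $y$ has on a cell. Fix a cell $\Delta$, on which $S_1$ acts, say. We shall find a vector of $W_\Delta$ fixed by no conjugate of $y$ that has $c$ cycles of length $p$ on $\Delta$. The sum of these vectors over all cells then gives a contradiction.

If $|b|\ge n-1$, we take a vector whose numbers of nonzero components in the $n$ blocks are all different. So let $|b|\le n-2$, and fix $\omega\in b\in\Delta$. The nonabelian composition factors of $K_b$ are $S^\circ$ and copies of $S$, so $K_b^{(\infty)}$ fixes $b$ pointwise. Being normal in $H_b$, it induces a nontrivial perfect normal subgroup $D$ of the primitive group $\Gamma=(H_\omega)^{W_\omega}$. Take $Q$ and $\cP$ as in Section~5, and let $R$ be the image of $(N_0)_\omega$, so that Lemma~\ref{prim} applies. Let $X$ be the set of $R$-orbits on $\cP$, and $J$ the set of indices $j\ne1$ such that $L_j$ does not centralize $Q$.

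Transport $\cP$ to every summand in the $N$-orbit of $\omega$, and take the set of $N_0$-orbits on the union of these sets. It is fibred over $\Delta$. As $N_b=N_0K_b^{(\infty)}$, the fibre over $b$ is $X$. We add a symbol $0$ to each fibre. The group $N/N_0$ acts on this fibred set, and $S_j$ acts trivially for $j\notin J\cup\{1\}$. Each section gives a vector of $W_\Delta$: in each block we take either zero, or a vector of a single summand whose annihilator represents the chosen orbit. An element of $N$ that fixes this vector fixes the section.

Put $\nu=1+3\binom n4$ if $S=A_n$, and $\nu=15$ for the two Mathieu groups. Then at most $\nu^{(p-1)c/2}$ elements $s\in S$ satisfy $s^p=1$ and have at most $c$ cycles of length $p$. For $A_n$, write $s$ as a product of at most $c/2$ double transpositions, or of at most $c$ three-cycles. For the Mathieu groups, $p=2$ and $c\ge8$, and there are at most $43264<15^4$ solutions of $s^2=1$. An element with $c$ cycles of length $p$ on $\Delta$ fixes a random section with probability at most $(|X|+1)^{-(p-1)c}$. So a suitable section exists provided that
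\begin{equation}\label{need}
(|X|+1)^2>\nu^{1+|J|}.
\end{equation}

By Lemma~\ref{data}, the projective space of a module for $S$ has more than $\nu$ points, unless $S=A_7$. (The closest cases are $2^{10}-1>991$ for $n=11$, and $2^{12}-1>3004$ for $n=14$.) For $A_7$ it has at least $15$ points, and $\nu=106$. The projective space of a module for $S^\circ$ has more than $\sqrt\nu-1$ points; for $A_6$ it has at least $10$.

In case (I) we have $X=\cP$, and $F^d$ is a tensor product of modules for the components of $D$. So $|X|$ is at least the product of the sizes of their projective spaces. This gives \eqref{need} unless $n=7$ and $J\ne\emptyset$, which we now assume. If $|J|\ge2$, then either $d\ge4^{|J|}$, or $d\ge3^{|J|}$ and $|F|\ge25$; hence $|X|>106^{|J|}$. If $|J|=1$ and $D$ has two components, then $|X|\ge150$. Thus, by Lemma~\ref{data}, inequality \eqref{need} can fail only when $D=A_7$ acts on $\FF_2^4$ or $\FF_2^6$.

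In case (II) we have $|X|\ge|\cP|/(fq^{2m}\kappa)$ and $|\cP|>|F|^{d-1}$. If $d=q^m\ge25$, then Lemma~\ref{prim}(b) and \eqref{field} give $|X|>q^{4m}$. This implies \eqref{need}. Indeed, for $J\ne\emptyset$ we use \eqref{dim} and $q^{2\delta}>\nu$, while for $J=\emptyset$ the space $Q/Z$ contains a module for $S^\circ$. Four values of $d$ remain, and we use Lemma~\ref{data} for each.
\begin{itemize}
\item If $d=16$, then $|X|>3^{15}/2^{12}>3500$. Either $J=\emptyset$ and $\nu\le991$, or $n=7$ and $|J|\le2$.
\item If $d=9$, then $J=\emptyset$, $\nu\le106$ and $|X|>44$.
\item If $d=4$, then $D$ induces $A_6$ on $Q/Z$, so $J=\emptyset$, $\nu=106$ and $\kappa=1$. This group preserves no nondegenerate quadratic form, so $|Z|\ge4$ and $|F|\ge5$. Hence $|X|\ge156/16$, that is, $|X|\ge10$.
\item If $d=8$, then $|X|\ge3280/(64\kappa)>12$, and $\nu\le106$. If $J\ne\emptyset$, then $Q/Z$ is the natural module for $A_7$, so $\kappa=1$ and $|X|\ge52$.
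\end{itemize}
Thus \eqref{need} holds, except possibly when $d=8$ and $J\ne\emptyset$.

In all the cases left over, $n=7$, $J=\{j\}$, and $S^\circ$ acts trivially on $X$. Moreover, either $X$ is the projective space of $\FF_2^4$, or $|X|\ge52$. Sections avoiding $0$ are now functions $\Delta\to X$, with $S_1$ acting on $\Delta$ and $S_j$ on $X$. If $S_j$ has at least seven fixed points, we take an injection into them. Otherwise we take a random function into the set $X_0$ of points moved by $S_j$. By Lemma~\ref{coord}, the nontrivial coordinates of $y$ are double transpositions if $p=2$, and three-cycles if $p=3$. Let $\phi$ be the proportion of $X_0$ fixed by such an element of $S_j$. The probability of failure is at most
\[
105\,|X_0|^{-2}(1+105\phi^3)\ \text{ if }p=2,\qquad 70\,|X_0|^{-2}(1+70\phi^4)\ \text{ if }p=3.
\]
For $|X_0|=15$ we have $\phi=1/5$ or $\phi=0$, respectively. Otherwise $|X_0|\ge46$, and $\phi\le3/7$ or $\phi\le4/7$, respectively, as one sees from the primitive actions of $A_7$, of degrees $7$, $15$, $21$ and $35$. The probability is less than $1$ in each case, and Step~1 is complete.

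\smallskip
\emph{Step 2. For some $u\in U$, the group $N_u$ has a character of $p$-defect zero over $(N_0)_u$.}

Choose a cell $\Delta_j$ for each $S_j$. We take $u$ in $\bigoplus_jW_{\Delta_j}$, and we may replace $N$ by the group that it induces on this subspace. By Step~1, the perfect group $L_j$ is trivial on $W_{\Delta_i}$ for $i\ne j$. Thus $K=L_1\times\dots\times L_t$.

If $S$ is a Mathieu group, let $u$ be nonzero in exactly one block $b$ of each $\Delta_j$. Then $(L_j)_b^{(\infty)}$ fixes $u$ by Step~1. So $N_u/(N_0)_u\simeq(S^\circ)^t$, which has a character of $2$-defect zero.

Let $S=A_n$. By Lemma~\ref{wreath} we have $L_j=B_j\rtimes E_j$, where $B_j=L_j\cap N_0$ and $E_j\simeq A_n$ just permutes the coordinates of $W_{\Delta_j}\simeq(W_b)^n$. Since $\cent UK=0$, the solvable group induced by $B_j$ on $W_b$ is nontrivial. A linear character of it, of prime order $\ell$, gives characters $\mu_b$ of $B_j$, for $b\in\Delta_j$, that are permuted by $E_j$. Together they map $B_j$ onto a nonzero submodule of $\FF_\ell^n$. As $L_j$ is perfect, this submodule equals its commutator with $A_n$. It is therefore the module of all vectors with coordinate sum zero.

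Divide $\Delta_j$ into parts $\Delta_{j1},\Delta_{j2},\Delta_{j3}$ of the sizes given by Lemma~\ref{cores}. Let $Y_j\le E_j$ be the stabilizer of the three parts, and put $Y=\prod Y_j$ and $B=\prod B_j$. For each $j$, let $u$ have equal nonzero coordinates on $\Delta_{j3}$, and zero coordinates on the rest of $\Delta_j$. Define a linear character of $B_u\unlhd N_u$ by
\[
\psi=\prod_j\prod_{b\in\Delta_{j2}}\mu_b.
\]
Its stabilizer $I$ in $N_u$ contains $Y$.

Consider three blocks in $\Delta_{j1}\cup\Delta_{j2}$, and the subgroup of elements of $B$ that are trivial outside them. This subgroup lies in $B_u$. It contains the commutators of $B_j$ with the three-cycle on these blocks, so it maps onto all vectors of sum zero supported there. Hence $\psi$ is trivial on it exactly when the three blocks lie in the same part. Now $n_1$ and $n_2$ are distinct triangular numbers, or else $n_2=0$. It follows that $I$ stabilizes each part, and so $I=I_0\rtimes Y$, where $I_0=I\cap N_0$.

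Finally, let $g\in I_0$ and $\sigma\in Y_j$. Then $[g,\sigma]\in B_j\cap B_u$. Along each cycle of $\sigma$, the product of the coordinates of $[g,\sigma]$, in a suitable order, is $1$. Thus $\psi([g,\sigma])=1$, and $I/\ker\psi=(I_0/\ker\psi)\times Y$. By Lemma~\ref{cores}, some character of $I$ lying over $\psi$ has $p$-defect zero over $I_0$. Step~2 now follows from Lemma~\ref{defect}(b).

\smallskip
To conclude, the linear character $u$ of $V$ extends to $V\rtimes N_u$. Multiply the extension by the character found in Step~2, and induce to $VN$. By Lemma~\ref{defect}(b), the result has $p$-defect zero over $VN_0$. This contradicts Lemma~\ref{defect}(a).
\end{proof}

\begin{proof}[Proof of Theorem~A]
We continue with the minimal counterexample. Suppose that $K$ is semisimple for every $H$-orbit of simple factors of $N/\sol N$. Then $N^{(\infty)}$ is semisimple, and so it centralizes every abelian chief factor of $H$. By Theorem~\ref{radical}, so does $h$. Together with Theorem~B(a), this gives $h\in\gfit H$, a contradiction.

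So we may choose the orbit in such a way that $K$ is not semisimple. By Proposition~\ref{imprim}, $K$ is a subdirect product of the isomorphic groups $K^{W_\omega}$. Hence, for a summand $W$, the group $D=K^W$ is in case (II) of Section~5. Let $J\ne\emptyset$ be the set of indices $j$ such that $L_j$ acts nontrivially on $Q/Z$. The remaining $L_j$, being perfect, centralize $Q$.

It suffices to find a point of $\cP$ fixed by no conjugate of $y$ that has a nontrivial coordinate in $J$. Indeed, we then get a vector of $W$ with the same property, and similarly in every summand. The $H$-translates of $J$ cover all the indices, so the sum of these vectors is fixed by no conjugate of $y$, which is impossible.

The conjugates in question do not centralize $Q$. Let $\alpha$ be the number of their projections to $\prod_{j\in J}S_j$. By Lemma~\ref{prim}(b), applied to the image of $N_0$, they induce at most $\alpha fq^{2m}\kappa$ automorphisms of $Q$. So, by Lemma~\ref{prim}(c), we are done if
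\begin{equation}\label{last}
2\alpha\kappa q^{2m}<|F|^{q^{m-1}(q-1)/2}/f.
\end{equation}

By Lemma~\ref{data}(b) and \eqref{dim}, we have $\alpha\le|S|^{|J|}\le\max(8,2m)^{2m}$. With Lemma~\ref{prim}(b) and \eqref{field}, this gives the following bounds for the two sides of \eqref{last}.
\[
\begin{array}{c|cccc}
(q,m)&(2,8)&(3,4)&(5,3)&(7,2)\\ \hline
\text{left side at most}&2^{97}&2^{51}&2^{44}&2^{30}\\
\text{right side at least}&2^{101}&2^{53}&2^{127}&2^{61}
\end{array}
\]
The same estimates prove \eqref{last} when $m$ or $q$ is increased from any of these pairs. For odd $q$, the smaller values of $m$ are excluded by Lemma~\ref{prim}(a) and Lemma~\ref{data}(d).

We are left with $q=2$ and $2m\le14$. A tensor product of two modules would have dimension at least $16$, so all constituents of $Q/Z$ appear in Lemma~\ref{data}(c). Suppose that one of them is a module listed in Lemma~\ref{small}. Then there is no room for a constituent that needs a proper cover, so $\sol K$ centralizes $Q/Z$. The image of $\sol K$ in $D/\cent DQ$ is then the group $Q/Z$ of inner automorphisms. Thus Lemma~\ref{small} applies and gives $h\in N_0$, a contradiction.

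Therefore all constituents have dimension at least $10$, and $Q/Z$ is irreducible. It is also self-dual, so $m=6$ or $m=7$. If $m=7$, then $\kappa=1$ and $S$ is $A_7$, $A_{15}$ or $A_{16}$. These groups have fewer than $10^{10}$ elements of order $p$, and $2^{15}\cdot10^{10}<3^{32}$. If $m=6$, then $S$ is $A_7$, $M_{22}$ or $A_{14}$. For $A_7$ we have $\alpha\kappa\le350\cdot3$. For $M_{22}$ we have $p=2$ and $\alpha\kappa\le1155\cdot3$. For $A_{14}$, Lemma~\ref{coord} gives $p=2$ and, as $10$ is triangular, only double transpositions occur; so $\alpha\kappa\le3003$. Since $2^{13}\cdot3465<3^{16}$, inequality \eqref{last} holds in all cases, and the proof is complete.
\end{proof}

\section{Examples and some open problems}

The group $2^{11}{:}M_{24}$ of \cite{DNPST} shows that ${\bf F}_2^*(G)$ cannot be replaced by $\gfit G$ in Theorem~A. Some restriction on the composition factors is also necessary in Corollary~C, since $A_7$ has nonvanishing elements of orders $2$, $3$ and $6$. We have not tried to make the set $\cS$ as small as possible. The proof of Lemma~\ref{coord} shows that $S$ can be deleted from $\cS$ in Theorem~B and Corollary~C whenever each nonidentity element of $S$ is a common zero of some $\aut S$-orbit of irreducible characters. We do not know whether this removes all but finitely many alternating groups.

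Two possible refinements of Theorem~A are not decided by our arguments. Does $x\fit G$ always lie in the product of the components of $G/\fit G$? And does $x$ lie in $\gfit G$ whenever $\oh2G=1$? Both questions lead to the orbits of alternating and sporadic groups on modules of small dimension in odd characteristic.

\end{document}
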